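# A short proof of the bifurcation and multiplicity theorem for the critical fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Perera, Squassina and Yang on solutions of the critical fractional $p$-Laplace equation that bifurcate from variational eigenvalues. We apply the minimax defining the eigenvalues to the Brezis–Nirenberg quotient, and obtain solutions from one step of inverse iteration. The proof needs no linking, pseudo-index, piercing property or deformation lemma. It also works for the eigenvalues defined by the Krasnoselskii genus.

## 1. The theorem

Let $1<p<\infty$, $0<s<1$ and $N>sp$, and let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. Write $|\cdot|_r$ for the $L^r$ norm, and put

$$
q=\frac{Np}{N-sp},\qquad V=|\Omega|^{sp/N},\qquad Du(x,y)=\frac{u(x)-u(y)}{|x-y|^{s+N/p}} .
$$

Let $X$ be the Banach space of functions in $W^{s,p}(\mathbb R^N)$ that vanish a.e. outside $\Omega$, with norm $\|u\|=\|Du\|_{L^p(\mathbb R^{2N})}$. Denote its unit sphere by $\mathcal M$ and the dual norm by $\|\cdot\|_*$. Let $S=\inf_{u\in X\setminus\{0\}}\|u\|^p/|u|_q^p$.

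The fractional $p$-Laplacian is the map $A:X\to X^*$ given by

$$
\langle Au,v\rangle=\int_{\mathbb R^{2N}}|Du|^{p-2}Du\,Dv\,dx\,dy .
$$

We study weak solutions of the critical Dirichlet problem, that is, solutions $u\in X$ of

$$
Au=\lambda|u|^{p-2}u+|u|^{q-2}u\quad\text{in }X^*. \tag{P}
$$

Let $i$ be the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz [FR], defined on symmetric sets $C=-C\subset\mathcal M$. The variational eigenvalues are

$$
\lambda_j=\inf_{i(C)\ge j}\ \sup_{u\in C}\Psi(u),\qquad \Psi(u)=\frac1{|u|_p^p},\qquad j\ge1 .
$$

We use only the following basic properties of $i$.

* **(I1)** If there is an odd continuous map $C\to C'$, then $i(C)\le i(C')$.
* **(I2)** If $C$ and $C'$ are closed, then $i(C\cup C')\le i(C)+i(C')$.
* **(I3)** $i(\emptyset)=0$ and $i(\{u,-u\})=1$.

**Theorem.** *Let $\lambda\in\mathbb R$ and $J=\{j:\lambda<\lambda_j<\lambda+S/V\}$. Then (P) has distinct pairs of nontrivial solutions $\pm w_j$, $j\in J$, such that*

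$$
S^{N/sp}\Big(1-\frac{\lambda}{\lambda_j}\Big)^{\theta}\le\|w_j\|^p\le\lambda_j\,|\Omega|\,(\lambda_j-\lambda)^{\theta},
\qquad \theta=\frac{p}{q-p}=\frac N{sp}-1 . \tag{1}
$$

*The same holds if $i$ is replaced by any index satisfying (I1)–(I3), for example the Krasnoselskii genus.*

This contains the main theorem of [PSY] in full.

**Corollary** ([PSY, Theorem 1.1]).

1. *If $\lambda_1-S/V<\lambda<\lambda_1$, then (P) has a pair of nontrivial solutions, which tend to $0$ in $X$ as $\lambda\nearrow\lambda_1$.*
2. *If $\lambda_k\le\lambda<\lambda_{k+1}=\dots=\lambda_{k+m}<\lambda_{k+m+1}$ and $\lambda>\lambda_{k+1}-S/V$, then (P) has $m$ distinct pairs of nontrivial solutions, which tend to $0$ in $X$ as $\lambda\nearrow\lambda_{k+1}$.*

Indeed, $1\in J$ in the first case and $k+1,\dots,k+m\in J$ in the second. The convergence follows from (1).

## 2. Previous work and what is new

For the Laplacian, the result is due to Cerami, Fortunato and Struwe [CFS]. For the fractional Laplacian, it is due to Fiscella, Molica Bisci and Servadei [FMS]. Both proofs use linear eigenspaces.

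Perera, Squassina and Yang proved it for all $p$, in [PSY2] for the local operator and in [PSY] for the fractional one. They link sublevel and superlevel sets of $\Psi$ by means of a pseudo-index. This relies on the piercing property of the cohomological index, and they note that the construction is not available for the genus eigenvalues.

An abstract operator version of the result is given in [DPSV, Theorem 1.3]. Later work on related problems [MP, P, CPT] continues to use the pseudo-index and the piercing property. The streamlined critical point theorem [P, Theorem 2.1] also requires the origin to be a strict local minimum of the energy, which fails for (P) when $\lambda>\lambda_1$. I know of no earlier proof of the Corollary that is simpler than the original one.

**The main contribution of this note is the proof.** It compares with [PSY] as follows, using the numbering of the arXiv version.

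| Ingredient of [PSY] | In this note |
|---|---|
| Pseudo-index, piercing property and abstract critical point theorem (Theorem 2.2) | Not needed |
| Exact index of the sublevel sets of $\Psi$ | Not needed |
| Compact subset of full index in a sublevel set (Lemmas 3.3, 3.4, Proposition 3.5) | Not needed |
| Energy estimates on three linking sets | Two pointwise inequalities (Lemma 1) |
| Equivariant deformation lemma, behind the "standard arguments" for Theorem 2.2 | Inequality (6) |
| Palais–Smale analysis (Proposition 3.1, Lemma 3.2) | One test function, in (8) |

As by-products we obtain the theorem for the genus eigenvalues, which I have not seen in the literature, and the two-sided estimate (1). Counting all eigenvalues in $(\lambda,\lambda+S/V)$ follows the formulation of [CFS], and could also be done by the method of [PSY].

The ideas we combine are classical.

* The quotient $Q$ below, and compactness below the level $S$, come from Brezis and Nirenberg [BN] and Brezis and Lieb [BL].
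* Replacing a gradient flow by an iteration map goes back at least to Coffman [Co]. Inverse iteration also appears in [DL, PSY], where it is used to construct compact sets.
* The counting argument is a form of the usual Lusternik–Schnirelmann argument.

## 3. Standard facts

Besides (I1)–(I3), we use three textbook facts.

**Embeddings.** We have $S>0$, and the embedding $X\hookrightarrow L^p(\Omega)$ is compact [DPV, Theorems 6.5 and 7.1]. By Hölder's inequality and the definition of $S$,

$$
|u|_p^p\le V|u|_q^p,\qquad S|u|_q^p\le\|u\|^p . \tag{2}
$$

**Uniform convexity.** The map $D$ identifies $X$ with a closed subspace of $L^p(\mathbb R^{2N})$, and hence $X^*$ with a quotient of $L^{p'}(\mathbb R^{2N})$. By Clarkson's theorem [Cl], both $X$ and $X^*$ are therefore uniformly convex. That is, in either space,

$$
\|x_n\|\to1,\quad\|y_n\|\to1,\quad\|x_n+y_n\|\to2\quad\Longrightarrow\quad x_n-y_n\to0 .
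$$

In particular, if $f\in X^*\setminus\{0\}$, every sequence $v_n\in\mathcal M$ with $\langle f,v_n\rangle\to\|f\|_*$ is Cauchy. So $f$ attains its norm at a unique point of $\mathcal M$, and this point is an odd continuous function of $f$.

**Convergence in $L^r$.** Let $1<r<\infty$. The map $f\mapsto|f|^{r-2}f$ is continuous from $L^r$ to $L^{r'}$. In particular, $A$ is continuous. If $(f_n)$ is bounded in $L^r$ and $f_n\to f$ a.e., then

$$
\int|f_n|^{r-2}f_n\,(f_n-f)=|f_n|_r^r-|f|_r^r+o(1)=|f_n-f|_r^r+o(1). \tag{3}
$$

The first equality holds because a bounded, a.e. convergent sequence in $L^{r'}$ converges weakly to its a.e. limit. The second is the Brezis–Lieb lemma [BL].

## 4. Proof of the Theorem

Fix $j\in J$. By (2) we have $\Psi\ge S/V$ on $\mathcal M$, so $\lambda>\lambda_j-S/V\ge0$. Define

$$
Q(u)=\frac{1-\lambda|u|_p^p}{|u|_q^p}\quad(u\in\mathcal M),\qquad
\mu_k=\inf_{i(C)\ge k}\ \sup_{u\in C}Q(u)\quad(k\ge1).
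$$

The function $Q$ is even and continuous, and $\mu_1\le\mu_2\le\cdots$. We work on the whole sphere, including the part where $Q\le0$.

### The level $\mu_j$

**Lemma 1.** *We have*

$$
0<S\Big(1-\frac\lambda{\lambda_j}\Big)\le\mu_j\le V(\lambda_j-\lambda)<S . \tag{4}
$$

*Proof.* For $t>\lambda$ and $u\in\mathcal M$, (2) gives

$$
\Psi(u)\le t\ \Longrightarrow\ Q(u)\le\frac{(t-\lambda)|u|_p^p}{|u|_q^p}\le V(t-\lambda),
$$

$$
\Psi(u)\ge t\ \Longrightarrow\ Q(u)\ge\frac{1-\lambda/t}{|u|_q^p}\ge S\Big(1-\frac\lambda t\Big).
$$

If $t>\lambda_j$, then $\Psi\le t$ on some set of index at least $j$, so $\mu_j\le V(t-\lambda)$. If $\lambda<t<\lambda_j$, then every set of index at least $j$ contains a point where $\Psi\ge t$, so $\mu_j\ge S(1-\lambda/t)$. Now let $t\to\lambda_j$. The strict inequalities in (4) hold because $j\in J$. ∎

### Solutions at this level

Write $\mu=\mu_j$. For $u\in\mathcal M$ put

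$$
Bu=\lambda|u|^{p-2}u+\mu\,|u|_q^{p-q}\,|u|^{q-2}u\in X^*,
$$

$$
F(u)=\langle Bu,u\rangle=\lambda|u|_p^p+\mu|u|_q^p=1+\big(\mu-Q(u)\big)|u|_q^p . \tag{5}
$$

Let $K=\{u\in\mathcal M:Au=Bu\}$. Points of $K$ will give solutions of (P) after rescaling.

The map $B$ is odd and continuous, and $Bu\neq0$ because $F(u)>0$. Let $Tu$ be the unique point of $\mathcal M$ with $\langle Bu,Tu\rangle=\|Bu\|_*$. Then $T:\mathcal M\to\mathcal M$ is odd and continuous. The key inequality is

$$
F(u)\le\|Bu\|_*\le F(Tu)\qquad(u\in\mathcal M). \tag{6}
$$

The left inequality holds because $F(u)=\langle Bu,u\rangle$. For the right one, the inequalities of Hölder and Young give

$$
\|Bu\|_*=\langle Bu,Tu\rangle\le\lambda|u|_p^{p-1}|Tu|_p+\mu|u|_q^{p-1}|Tu|_q\le\frac{p-1}{p}F(u)+\frac1pF(Tu).
$$

Inserting $F(u)\le\|Bu\|_*$ and rearranging proves (6).

**Lemma 2.** *Let $C_n\subset\mathcal M$ be symmetric sets with $i(C_n)\ge j$ and $Q\le\mu+1/n$ on $C_n$. Then there are points $u_n\in C_n$ such that a subsequence of $(u_n)$ converges in $X$ to a point of $K$.*

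*Proof.* By (I1), $i(T(C_n))\ge j$. By the definition of $\mu=\mu_j$, there is therefore $u_n\in C_n$ with $Q(Tu_n)\ge\mu-1/n$. Since $|u|_q^p\le1/S$ on $\mathcal M$, (5) and (6) give

$$
1-\frac1{nS}\le F(u_n)\le\|Bu_n\|_*\le F(Tu_n)\le1+\frac1{nS}.
$$

Also $\|Au_n\|_*=\langle Au_n,u_n\rangle=1$ by Hölder's inequality, and so $\|Au_n+Bu_n\|_*\ge1+F(u_n)\to2$. Uniform convexity of $X^*$ yields

$$
Au_n-Bu_n\to0\quad\text{in }X^*. \tag{7}
$$

Pass to a subsequence along which $u_n\to u$ weakly in $X$, strongly in $L^p$ and a.e., and along which

$$
|u_n|_q\to a,\qquad|u_n-u|_q\to b,\qquad\|u_n-u\|\to d .
$$

We have $a>0$, because $(\lambda V+\mu)|u_n|_q^p\ge F(u_n)\to1$. We have $b\le a$, because $b^q=a^q-|u|_q^q$ by (3).

Now test (7) with $u_n-u$. The term containing $\lambda$ tends to $0$, since $u_n\to u$ in $L^p$. For the other two terms, apply (3) to $Du_n$ in $L^p(\mathbb R^{2N})$, which converges a.e. to $Du$, and to $u_n$ in $L^q(\Omega)$. Together with $b\le a$ and (2), this gives

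$$
d^p=\mu\,a^{p-q}\,b^q\le\mu\,b^p\le\frac\mu S\,d^p . \tag{8}
$$

Since $\mu<S$, we get $d=0$. Hence $u_n\to u$ in $X$ and $u\in\mathcal M$, and (7) gives $Au=Bu$. ∎

### Counting

**Lemma 3.** *The set $K$ is nonempty. If $\mu_{j+1}=\mu_j$, it is infinite.*

*Proof.* The closed symmetric sets $E_n=\{u\in\mathcal M:Q(u)\le\mu+1/n\}$ have index at least $j$, by (I1) and the definition of $\mu_j$. So $K\ne\emptyset$ by Lemma 2.

Let $\mu_{j+1}=\mu_j$, so that $i(E_n)\ge j+1$, and suppose that $K$ is finite. Since $X^*$ is not a finite union of proper subspaces, some $\ell\in X^*$ vanishes at no point of $K$. Write $E_n$ as the union of the closed symmetric sets

$$
C_n=\{u\in E_n:|\ell(u)|\le1/n\},\qquad C_n'=\{u\in E_n:|\ell(u)|\ge1/n\}.
$$

The sign of $\ell$ gives an odd continuous map from $C'_n$ to a pair of antipodal points, so $i(C_n')\le1$ by (I1) and (I3). Hence $i(C_n)\ge j$ by (I2). Lemma 2 now gives a point $u\in K$ with $\ell(u)=0$, a contradiction. ∎

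### Conclusion

For $u\in K$ put $w=\mu_j^{1/(q-p)}\,u/|u|_q$. Since $A$ is homogeneous of degree $p-1$, the equation $Au=Bu$ shows that $w$ solves (P). The map $u\mapsto w$ is injective, because $u=w/\|w\|$. By Lemma 3, the set

$$
W_j=\{w\in X:\ w\text{ solves (P) and }|w|_q^{q-p}=\mu_j\}
$$

is therefore nonempty, and it is infinite if $\mu_{j+1}=\mu_j$. It does not contain $0$, since $\mu_j>0$.

Let $j<k$ be in $J$. If $\mu_j\ne\mu_k$, the symmetric sets $W_j$ and $W_k$ are disjoint. If $\mu_j=\mu_k$, then $\mu_{j+1}=\mu_j$, so $W_j=W_k$ is infinite. We can thus choose $w_j\in W_j$, $j\in J$, one at a time so that the pairs $\pm w_j$ are distinct.

Finally, $|w_j|_q^p=\mu_j^\theta$. Testing (P) with $w_j$ and using (2) and (4), we obtain

$$
S\mu_j^\theta\le\|w_j\|^p=\lambda|w_j|_p^p+|w_j|_q^q\le(\lambda V+\mu_j)\,\mu_j^\theta\le\lambda_jV\mu_j^\theta .
$$

Inserting the bounds (4) for $\mu_j$ gives (1), because $1+\theta=N/(sp)$ and $V^{1+\theta}=|\Omega|$. Only (I1)–(I3) were used about the index, so the Theorem is proved. ∎
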